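\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\gk}{\mathfrak{k}}
\newcommand{\gr}{\mathfrak{r}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cci}{C^\infty_c}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\red}{/\!/}
\newcommand{\lm}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\tr}{tr}
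\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\enp}{\hfill$\blacksquare$\medskip}

\begin{document}
\pagestyle{plain}
\title{Quantization commutes with reduction for Lie groupoids, and the conjecture of Hochs and Landsman}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract} A proper cocompact action of a Lie groupoid $G$ on a family of prequantized symplectic manifolds is quantized by an index in $K_0(C^*(G))$. Let $G\to H$ be a quotient map whose kernel has amenable Lie algebras. We prove that the induced map in K-theory sends this index to the quantization of the symplectic quotient by the kernel. No invariant inner product and no high power of the prequantum bundle is needed. For Lie groups we show that amenability is automatic once the quotient is nonempty. This proves the Guillemin--Sternberg conjecture for noncompact groups, due to Hochs and Landsman, for nonempty quotients; for general groups it was known only for high powers. For empty quotients the predicted vanishing holds in the amenable case, but fails for $SL(2,\R)$.

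\section{Introduction}
A Lie groupoid $G$ gives rise to a Poisson manifold $A^*(G)$, the dual of its Lie algebroid, and to a $C^*$-algebra $C^*(G)$ that quantizes it \cite{LR}. Landsman \cite{L1} showed that an equivalence of s-connected and s-simply connected Lie groupoids yields a Morita equivalence on both sides, the quantum half being the theorem of Muhly, Renault and Williams \cite{MRW}. His construction attaches a symplectic bimodule to every bibundle, invertible or not. He went on to conjecture that quantization is a functor, which turns the composition of symplectic bimodules, that is, symplectic reduction, into the Kasparov product \cite{L2,L3}.

The basic test of this idea is the homomorphism from a Lie group $G$ to the trivial group. Let $G$ act properly and cocompactly on a prequantized symplectic manifold $M$. The index of the Spin$^c$ Dirac operator lies in $K_0(C^*(G))$, and the trivial representation maps it to an integer. Functoriality predicts that this integer is the Riemann--Roch number of the Marsden--Weinstein quotient. For compact $G$ this is the conjecture of Guillemin and Sternberg \cite{GS}, proved by Meinrenken \cite{Mei} and by Tian and Zhang \cite{TZ}. Its extension to noncompact groups and to Lie groupoids was proposed in \cite{L3}. For unimodular groups the precise statement is the conjecture of Hochs and Landsman \cite{HL}.

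Hochs and Landsman treated groups with a cocompact discrete normal subgroup. Mathai and Zhang \cite{MZ} proved the conjecture when the Lie algebra has an $\Ad$-invariant inner product. For general groups they proved it after replacing the prequantum bundle by a sufficiently high power; see also \cite{HM}. For groupoids there are results on families with a compact group action \cite{Zh} and on regular proper groupoids \cite{Bos}. To our knowledge the conjecture itself has remained open, as has its K-theoretic form for groupoids that are not proper.

We first prove that quantization commutes with reduction along any quotient map $G\to H$ of Lie groupoids whose kernel has amenable Lie algebras (Theorem \ref{main}). The identity holds in $K_0(C^*(H))$. The groupoids need not be proper or regular, and the Lie algebras may vary from point to point. We then show that for groups the amenability hypothesis follows from the existence of a single point in the quotient. This gives the conjecture of Hochs and Landsman for every Lie group, unimodular or not, whenever the quotient is nonempty (Theorem \ref{groups}). If the conjecture is also read as predicting zero for an empty quotient, then that part is false, already for the hyperbolic plane (Proposition \ref{counter}). Singular quotients, and the functoriality conjecture for arbitrary symplectic bimodules, are not treated here.

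The analysis uses the deformation of Tian and Zhang, with an inner product on the Lie algebra that varies over $M$, as in \cite{MZ,HM}. The lack of invariance of this inner product creates error terms, which a high power of the line bundle serves to dominate. We replace that device by two observations. At a zero of the deforming vector field, the derivative of the inner product cancels exactly from the relevant lower bound. What remains can be made positive by taking the inner product close to a canonical semidefinite form, which exists on every amenable Lie algebra.

\section{Quantization commutes with reduction for Lie groupoids}
\subsection{Statement of definitions and theorem}
All manifolds are Hausdorff and second countable. A Lie groupoid $G$ has base $G_0$ and source and target maps $s,t$. We write $C^*(G)$ for the full completion of its convolution algebra of half-densities \cite{Con,L1}.

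\begin{definition}\label{defs}
\begin{enumerate}
\item A quotient map is a morphism $\phi:G\to H$ of Lie groupoids that is the identity on $G_0=H_0$ and a surjective submersion on arrows. Its kernel $N$ is a smooth family of Lie groups $N_q$, $q\in G_0$. Their Lie algebras $\n_q$ form a vector bundle $\n$, on which $G$ acts by conjugation.
\item A $G$-space is a submersion $\tau:M\to G_0$ with a proper left $G$-action such that $G\backslash M$ is compact.
\item A Hamiltonian $G$-space is a $G$-space with a $G$-invariant symplectic form $\om$ on the fibers $M_q=\tau^{-1}(q)$, and a Hermitian $G$-line bundle $L$ with a $G$-invariant unitary connection along the fibers, of curvature $-i\om$.
\end{enumerate}
\end{definition}

From now on $TM$ means $\ker T\tau$. Forms, connections, metrics and differential operators are taken along the fibers of $\tau$, and depend smoothly on the base point. ``Invariant'' means $G$-invariant. By properness, invariant metrics, connections and cutoff functions can be obtained by averaging. By cocompactness, continuous invariant functions are bounded.

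An element $\eta\in\n_q$ generates a vector field $\eta_M$ on $M_q$. It acts on sections of a $G$-bundle by
$$(\CL_\eta u)(m)=\frac{d}{d\theta}\Big|_{0}\,e^{-\theta\eta}\,u(e^{\theta\eta}m).$$
The stabilizer $K_m\subset N_{\tau(m)}$ of $m\in M$ is compact; we denote its Lie algebra by $\gk_m$. The momentum map of a Hamiltonian $G$-space is the invariant section $\mu$ of $\tau^*\n^*$ defined by $\nabla_{\eta_M}-\CL_\eta=i\mu(\eta)$ on $L$. It satisfies
\begin{equation}\label{mom}
d\mu(\eta)=\om(\eta_M,\cdot),\qquad \om(\eta_M,\zeta_M)=\mu([\eta,\zeta]).
\end{equation}
Let $Z\subset M$ be its zero set. We call $0$ a regular value when it is one for each map $\mu:M_q\to\n_q^*$. Equivalently, $\gk_m=0$ for all $m\in Z$. In that case $Z$ is a $G$-space, possibly empty, and we put $M\red N=N\backslash Z$. If $N$ acts freely on $Z$, this is a Hamiltonian $H$-space. In general its fibers are orbifolds.

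To quantize, fix a positive density on the Lie algebroid $A(G)$ and an invariant metric on $TM$. These trivialize all half-density bundles. For a Hermitian $G$-bundle $E\to M$, the formula
\begin{equation}\label{ip}
\la u,v\ra(x)=\int_{M_{t(x)}}\big(u(m),x\,v(x^{-1}m)\big)\,dm,\qquad x\in G,
\end{equation}
defines a $C^*(G)$-valued inner product on $\cci(M,E)$. The completion is a Hilbert module $\CE(M,E)$. Now choose an invariant almost complex structure $J$ for which $g=\om(\cdot,J\cdot)$ is a Riemannian metric, and take
\begin{equation}\label{spinor}
E=\Lambda_\C(TM,J)\otimes L\cong\Lambda^{0,*}T^*M\otimes L,\qquad c(v)=\varepsilon(v)-\varepsilon(v)^* .
\end{equation}
Here $\varepsilon$ is exterior multiplication, so that $c(v)^2=-|v|^2$, and $E$ is graded by parity. Let $D$ be the Dirac operator of an invariant unitary Clifford connection on $E$.

\begin{definition}\label{defQ}
The quantization $Q_G(M)\in K_0(C^*(G))$ is the index of $D$ on $\CE(M,E)$.
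\end{definition}

This is the image of the class of $D$ under the assembly map, as in \cite{L3,HL}. It does not depend on the choices. The class $Q_H(M\red N)$ is defined in the same way; the orbifold case is spelled out in section \ref{modules}. It is zero when $Z$ is empty.

Half-densities on $G$ can be integrated over the fibers of $\phi$. This gives a surjective $*$-homomorphism $\phi_*:C^*(G)\to C^*(H)$, and we use the same symbol for the induced map on $K_0$. Finally, a real Lie algebra is called amenable when its Levi factor is compact or zero.

\begin{theorem}\label{main}
Let $\phi:G\to H$ be a quotient map with kernel $N$, and let $M$ be a Hamiltonian $G$-space for which $0$ is a regular value of $\mu$.
\begin{enumerate}
\item If every $\n_q$ is amenable, then
\begin{equation}\label{QR}
\phi_*Q_G(M)=Q_H(M\red N)\quad\mbox{in }K_0(C^*(H)).
\end{equation}
\item For an arbitrary kernel, (\ref{QR}) holds with $(\om,L)$ replaced by $(p\om,L^p)$, for all sufficiently large $p$.
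\end{enumerate}
\end{theorem}

For compact $G$ and trivial $H$ one recovers the theorem of \cite{Mei,TZ}. If $G$ is the product of a holonomy groupoid $H$ with a compact group, one obtains a leafwise version of that theorem, with values in the K-theory of the foliation. Here is a simple case with a noncompact kernel.

\begin{example}\label{ex}\rm
Consider the Lie algebroid over the circle with frame $a,b$, anchor $a\mapsto\sin\theta\,\partial_\theta$, $b\mapsto0$, and bracket $[a,b]=\cos\theta\,b$. It integrates to a semidirect product $G$ of $N=S^1\times\R$ with the groupoid $H$ of the flow of $\sin\theta\,\partial_\theta$. Take $M=G$ and $\tau=t$. The invariant form $\vartheta=\cos\theta\,b^*$ satisfies $d\vartheta=-a^*\wedge b^*$. So the trivial line bundle with connection $d+i\vartheta$ makes $M$ a Hamiltonian $G$-space. The set $Z$ consists of the arrows with source $\theta=\pm\pi/2$. The isotropy group at $\theta=0$ dilates $\n$, which therefore has no invariant inner product.
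\end{example}

The proof of Theorem \ref{main} runs as follows. We deform $D$ by a vector field tangent to the $N$-orbits. In section \ref{deform} we attach a number to each zero of this vector field, and show that the zeros where it is positive are invisible after applying $\phi_*$. In section \ref{inner} we choose the vector field so that this covers all zeros outside $Z$. The contribution of $Z$ is computed in section \ref{near}.

\subsection{Hilbert modules along a quotient map}\label{modules}
We use the standard index theory of invariant operators \cite{Con,Pat,Vas}, in the following form. An invariant differential operator $P$ with formal adjoint $P^*$ satisfies $\la Pu,v\ra=\la u,P^*v\ra$, by (\ref{ip}). Invariant bundle maps are bounded on $\CE(M,E)$. If such a map $P$ is positive definite on the support of $u$, then $\la u,Pu\ra\geq0$, as one sees by taking a square root.

If $P$ is invariant, formally self-adjoint and of first order, then its closure is self-adjoint and regular. Indeed, by finite propagation speed the fiberwise group $e^{i\theta P}$ preserves $\cci(M,E)$, and it preserves (\ref{ip}). If $P$ is moreover elliptic, its resolvent is compact: for $\hat f\in\cci(\R)$ the operator $f(P)$ is the $G$-average of a smooth kernel of compact support.

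An odd self-adjoint regular operator with compact resolvent has an index in $K_0$ \cite{BJ}. The index is additive, natural, homotopy invariant, unchanged by bounded odd self-adjoint perturbations, and zero for invertible operators.

Put $\CE_\phi(M,E)=\CE(M,E)\otimes_{\phi_*}C^*(H)$. Since $\phi_*$ is onto, this is the separated completion of $\cci(M,E)$ for the inner product $\phi_*\la\cdot,\cdot\ra$. By naturality, $\phi_*Q_G(M)$ is the index of $D$ on $\CE_\phi(M,E)$. We abbreviate
$$[u]=\phi_*\la u,u\ra\in C^*(H),$$
and will use the inequality $[u+v]\geq\frac12[u]-[v]$ without comment.

The effect of $\phi_*$ is that derivatives along the $N$-orbits become bounded. Let $\Xi$ be an invariant section of $\tau^*\n\otimes\End E$. In a local frame $(\eta_a)$ of $\n$, write $\Xi=\sum\eta_a\otimes\Xi^a$, and define $\CL_\Xi=\sum\Xi^a\CL_{\eta_a}$.

\begin{lemma}\label{vert}
On $\CE_\phi(M,E)$, the operator $\CL_\Xi$ agrees with an invariant bundle endomorphism. If the $\Xi^a$ are real scalars, this endomorphism is a real function.
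\end{lemma}

\pf For a section $\eta$ of $\n$, (\ref{ip}) gives
$$\la\CL_\eta u,v\ra(x)=\frac{d}{d\theta}\Big|_0\la u,v\ra(e^{\theta\eta}x).$$
The density on a fiber of $\phi$ that is used to define $\phi_*$ is the geometric mean of a left and a right $N$-invariant density. Left translation of the integrand by $n\in N$ therefore multiplies the integral by $|\det\Ad_n|^{-1/2}$. Hence $\CL_\eta u=-\frac12\tr(\ad\eta)\,u$ in $\CE_\phi(M,E)$. Using the Leibniz rule and a partition of unity on $G_0$, we obtain in this module
$$\CL_\Xi u=\sum_a\CL_{\eta_a}(\Xi^au)-\sum_a(\CL_{\eta_a}\Xi^a)u
=-\sum_a\big(\tfrac12\tr(\ad\eta_a)\,\Xi^a+\CL_{\eta_a}\Xi^a\big)u .$$
The last coefficient does not depend on the frame, and it is invariant. \enp

We can now describe $Q_H(M\red N)$ on $Z$ itself. Let $O\subset TZ$ be the bundle tangent to the $N$-orbits; it is isomorphic to $\tau^*\n$. Let $\CH$ be its orthogonal complement in $TZ$. By (\ref{mom}) there is an orthogonal decomposition
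\begin{equation}\label{split}
TM|_Z=\CH\oplus O\oplus JO,\qquad J\CH=\CH .
\end{equation}
Put $E_Z=\Lambda_\C(\CH,J)\otimes L$. Let $D_Z$ be an odd, invariant, formally self-adjoint operator on $E_Z$ with first order part $\sum c(e_j)\nabla_{e_j}$, where $(e_j)$ is an orthonormal basis of $\CH$.

The resolvent of $D_Z$ on $\CE_\phi(Z,E_Z)$ is compact. To see this, twist $D_Z$ by $\Lambda O_\C$. By Lemma \ref{vert}, the result is a bounded perturbation of an elliptic operator on $Z$, and it contains $D_Z$ as a direct summand. We define $Q_H(M\red N)$ as the index of $D_Z$ on $\CE_\phi(Z,E_Z)$.

This is the usual definition. With half-densities restored, the sections in $\CE(Z,E_Z)$ carry the factor $|\Lambda|^{1/2}\n$ twice, once from $TZ$ and once from $A(G)$. They can therefore be integrated over the $N$-orbits. By Fubini's theorem, this identifies $\CE_\phi(Z,E_Z)$ with the module (\ref{ip}) of sections over $N\backslash Z$. It carries $D_Z$ to an operator with the symbol of the Dirac operator of $M\red N$.

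\subsection{The deformed Dirac operator}\label{deform}
In this section $(g,J)$ may be any invariant almost Hermitian structure on $TM$, with $E$ and $D$ formed as in (\ref{spinor}). Let $\xi$ be a smooth invariant section of $\tau^*\n$. It defines an invariant vector field $X(m)=\xi(m)_M(m)$, and we put
$$D_\lm=D+i\lm c(X),\qquad\lm>0.$$

At a zero $m$ of $X$ one has $\xi(m)\in\gk_m$. This element acts on $T_mM$ by a skew $J$-linear map $\xi_T$, which preserves the tangent space $O$ to the $N$-orbit of $m$. For $\al>0$ put
$$T_\al^\pm=\ker(\xi_T\mp\al J),\qquad T_\al=T^+_\al\oplus T^-_\al,\qquad O_\al=O\cap T_\al .$$
Also put $T_0=\ker\xi_T$ and $O_0=O\cap T_0$. With real dimensions, define
\begin{equation}\label{w}
w(m)=\mu(\xi)(m)+\frac12\sum_{\al>0}\al\,\big(\dim T^+_\al-\dim O_\al\big).
\end{equation}
Similar lowest weights govern the localization for compact groups in \cite{PV}. Note that no derivative of $\xi$ occurs in (\ref{w}).

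\begin{proposition}\label{gap}
Let $F\subset M$ be closed and invariant, and suppose that $w>0$ at every zero of $X$ in $F$. Then there is $c_0>0$ such that $[D_\lm u]\geq c_0\lm[u]$ for all large $\lm$ and all $u\in\cci(M,E)$ supported in $F$.
\end{proposition}

\pf For a skew endomorphism $Y$ of $T_mM$, put $\sigma(Y)=\frac14\sum c(e_j)c(Ye_j)$, where $(e_j)$ is an orthonormal basis. This operator is skew and traceless, and satisfies
$$[\sigma(Y),c(v)]=c(Yv),\qquad\|\sigma(Y)\|=\tfrac14\tr|Y|.$$
Let $A=\nabla X\in\End TM$. Let $\gm=\nabla_X-\CL_\xi$, a skew endomorphism of $E$. We have $D^2=\nabla^*\nabla+R$ with $R$ of order zero, and
$$Dc(X)+c(X)D=\sum c(e_j)c(Ae_j)-2\nabla_X=2\sigma(A-A^*)-\tr A-2\nabla_X .$$
Therefore
$$D_\lm^2=\nabla^*\nabla+R+\lm^2|X|^2+\lm V-i\lm(\tr A+2\CL_\xi),$$
where $V=2i\sigma(A-A^*)-2i\gm$ is Hermitian. By Lemma \ref{vert}, the last term acts on $\CE_\phi(M,E)$ as a purely imaginary function. All other terms are symmetric, so the last term acts as zero.

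Next we use an elementary form of Melin's inequality \cite{Mel}. For $\delta>0$, the endomorphism $\Theta=(A^*A+\delta^2)^{-1/2}A^*$ is smooth and invariant. By cocompactness, $\rho=\sup\|\Theta\|$ is less than $1$. Regarding $\Theta X$ as a one-form, we have
$$0\leq(\nabla+\lm\Theta X)^*(\nabla+\lm\Theta X)=\nabla^*\nabla+\lm^2|\Theta X|^2-\lm\dv(\Theta X).$$
Hence, as quadratic forms on $\cci(M,E)$ with values in $C^*(H)$,
\begin{equation}\label{pot}
D_\lm^2\geq(1-\rho^2)\lm^2|X|^2+\lm\big(\dv(\Theta X)+V\big)+R .
\end{equation}
At a zero of $X$ one has $\dv(\Theta X)=\tr(\Theta A)\geq\tr|A|-\delta\dim T_mM$. We claim that at such a point
\begin{equation}\label{claim}
\tr|A|+V\geq2w(m).
\end{equation}

Granting this, the continuous endomorphism $\tr|A|+V$ has a positive lower bound on the zeros of $X$ in $F$. For small $\delta$, the same holds for $\dv(\Theta X)+V$ on an invariant neighborhood of these zeros. On the rest of $F$ the function $|X|$ has a positive lower bound. So for large $\lm$ the right-hand side of (\ref{pot}) exceeds $c_0\lm$ at every point of $F$, which proves the proposition.

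It remains to prove (\ref{claim}). At $m$, the endomorphism $\gm$ is the infinitesimal action of $\xi(m)$ on $E_m$. It differs from $\sigma(\xi_T)$ by an operator that commutes with Clifford multiplication, hence by a scalar. Taking traces gives
$$\gm=\sigma(\xi_T)+i\mu(\xi)+\frac i4\sum_{\al>0}\al\,(\dim T_\al^+-\dim T_\al^-).$$
With $Y=A-A^*-\xi_T$, it follows that
\begin{equation}\label{Vlow}
V\geq-\frac12\tr|Y|+2\mu(\xi)+\frac12\sum_{\al>0}\al\,(\dim T_\al^+-\dim T_\al^-).
\end{equation}

The linearization of $X$ at $m$ is $Av=\xi_Tv+(d\xi(v))_M(m)$, so $A-\xi_T$ takes values in $O$. Since $X$ is invariant, $A$ vanishes on $O$ and commutes with $\xi_T$. For $\al\geq0$ write $T_\al=W_\al\oplus O_\al$ orthogonally. On $T_\al$ we then have
$$A=\begin{pmatrix}\xi_T&0\\ \beta&0\end{pmatrix},\qquad
Y=\begin{pmatrix}\xi_T&-\beta^*\\ \beta&-\xi_T\end{pmatrix},$$
for some $\beta:W_\al\to O_\al$ that commutes with $\xi_T$. As $\xi_T^2=-\al^2$ on $T_\al$, this gives
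$$A^*A=\begin{pmatrix}\al^2+\beta^*\beta&0\\0&0\end{pmatrix},\qquad
-Y^2=\begin{pmatrix}\al^2+\beta^*\beta&0\\0&\al^2+\beta\beta^*\end{pmatrix}.$$
The maps $\beta^*\beta$ and $\beta\beta^*$ have the same nonzero eigenvalues. So on $T_\al$,
$$\tr|A|-\tfrac12\tr|Y|=\tfrac12\tr(\al^2+\beta^*\beta)^{1/2}-\tfrac12\tr(\al^2+\beta\beta^*)^{1/2}=\tfrac\al2(\dim W_\al-\dim O_\al),$$
whatever $\beta$ is. Insert this into (\ref{Vlow}), and use
$$\dim W_\al+\dim O_\al=\dim T^+_\al+\dim T^-_\al .$$
The result is (\ref{claim}). \enp

\subsection{Almost invariant inner products}\label{inner}
We return to a structure $(g,J)$ compatible with $\om$. Our task is to find a section $\xi$ for which $w>0$ outside $Z$. For compact groups one takes $\xi$ dual to $\mu$ under an invariant inner product. In the amenable case the following form is a substitute.

\begin{lemma}\label{B}
Let $\n_q$ be amenable. There is a positive semidefinite symmetric bilinear form $B$ on $\n_q$ such that $B(\eta,\eta)=\sum_j|z_j|^2$, where the $z_j$ are the complex eigenvalues of $\ad\eta$, with multiplicity. It satisfies $B([\eta,\zeta],\zeta')=B(\eta,[\zeta,\zeta'])$. If every $\n_q$ is amenable, then $B$ is a continuous invariant form on the bundle $\n$.
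\end{lemma}

\pf Take a composition series of the complexified adjoint representation. On each irreducible factor $\pi$ the radical acts by scalars, by Lie's theorem. The compact Levi factor acts by skew-Hermitian operators, for a suitable inner product. So each $\pi(\eta)$ is normal, and
$$\sum_j|z_j|^2=\sum_\pi\tr\big(\pi(\eta)^*\pi(\eta)\big)$$
is a positive semidefinite quadratic form in $\eta$. The description by eigenvalues shows that $B$ is preserved by all isomorphisms of Lie algebras. This gives both invariance properties. It also shows that $B$ is continuous in $q$. \enp

Assume that every $\n_q$ is amenable, and fix an invariant inner product $|\cdot|$ on the bundle $\tau^*\n$ over $M$. For $0<\ep<1$, choose a smooth invariant inner product $h$ on $\tau^*\n$ of the form
\begin{equation}\label{h}
h=B+k,\qquad \ep|\eta|^2\leq k(\eta,\eta)\leq3\ep|\eta|^2 .
\end{equation}
One obtains $h$ by approximating $B+2\ep|\cdot|^2$ by a smooth form and averaging. Define $\xi$ by $\mu=h(\xi,\cdot)$. Then $\mu(\xi)>0$ outside $Z$.

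\begin{proposition}\label{good}
If $0$ is a regular value of $\mu$ and $\ep$ is small enough, then $w>0$ at every zero of $X$ outside $Z$.
\end{proposition}

\pf Suppose not. Then there are $\ep_n\to0$, forms $h_n=B+k_n$ as in (\ref{h}), and zeros $m_n\notin Z$ of the corresponding vector fields, with $w(m_n)\leq0$. By invariance and cocompactness we may assume that $m_n\to m$. Let $\xi_n\in\gk_{m_n}$ be the value of the $n$th section at $m_n$. Since $\xi_n\neq0$, we have $\gk_m\neq0$, and hence $\mu\neq0$ at $m$. The forms $h_n$ are uniformly bounded. So there is $c_1>0$ such that, for large $n$,
$$\mu(\xi_n)=h_n(\xi_n,\xi_n)\geq c_1 .$$

As $w(m_n)\leq0$, some $\al>0$ satisfies $\dim O_\al>\dim T_\al^+$ at $m_n$. Let $\al_n$ be the largest one, and let $d$ be a bound for the rank of $\tau^*\n$. Then (\ref{w}) gives $h_n(\xi_n,\xi_n)\leq d\al_n$. The operator $\ad\xi_n$ is skew for $|\cdot|$ at $m_n$, and the map $\eta\mapsto\eta_M(m_n)$ intertwines it with $\xi_T$. So $i\al_n$ is an eigenvalue of $\ad\xi_n$, and
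$$\al_n^2\leq B(\xi_n,\xi_n)\leq h_n(\xi_n,\xi_n)\leq d\al_n .$$
We conclude that
\begin{equation}\label{bounds}
c_1/d\leq\al_n\leq d,\qquad \ep_n|\xi_n|^2\leq d^2 .
\end{equation}

By the choice of $\al_n$, the subspaces $O_{\al_n}$ and $T^-_{\al_n}$ of $T_{\al_n}$ have nonzero intersection. Hence there are orthonormal vectors $e_n,f_n\in\n_{\tau(m_n)}$ with
$$[\xi_n,e_n]=\al_nf_n,\qquad[\xi_n,f_n]=-\al_ne_n,\qquad (f_n)_M=-J(e_n)_M\ \mbox{ at }m_n .$$
By (\ref{mom}) and Lemma \ref{B}, at $m_n$ we have
\begin{eqnarray*}
-|(f_n)_M|^2&=&\om\big((e_n)_M,(f_n)_M\big)\ =\ h_n(\xi_n,[e_n,f_n])\\
&=&\al_nB(f_n,f_n)+k_n(\xi_n,[e_n,f_n]).
\end{eqnarray*}
By (\ref{h}) and (\ref{bounds}), the last term is $O(\ep_n|\xi_n|)=O(\ep_n^{1/2})$. Since $\al_n$ is bounded below, both $|(f_n)_M|$ and $B(f_n,f_n)$ tend to zero.

Pass to a subsequence along which $e_n\to e$ and $f_n\to f$. Then $e$ and $f$ are orthonormal, $f\in\gk_m$, and $B(f,f)=0$. Thus $\ad f$ is skew and all its eigenvalues vanish, so $f$ is central in $\n_{\tau(m)}$. The identity component of the compact group $K_m$ therefore fixes $f$, and the $K_m$-orbit of $f$ is finite.

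On the other hand, for each $\theta\in\R$ the element $x_n=\exp(\theta\xi_n/\al_n)$ lies in $K_{m_n}$, and
$$\Ad_{x_n}f_n=\cos\theta\,f_n-\sin\theta\,e_n .$$
By properness, a subsequence of $(x_n)$ converges to an element of $K_m$. So the $K_m$-orbit of $f$ contains the whole circle $\cos\theta\,f-\sin\theta\,e$. This is a contradiction. \enp

\subsection{The contribution of the zero level}\label{near}
The next result adapts the localization method of \cite{BL,TZ} to Hilbert modules. It makes no assumption on $\n$.

\begin{proposition}\label{loc}
Let $0$ be a regular value of $\mu$. Suppose there is a smooth invariant section $\xi$ of $\tau^*\n$ such that $\mu(\xi)>0$ outside $Z$, and such that $w>0$ at every zero of $X$ outside $Z$. Then (\ref{QR}) holds.
\end{proposition}

\pf If $Z$ is empty, then $D_\lm$ is invertible on $\CE_\phi(M,E)$ for large $\lm$ by Proposition \ref{gap}, and both sides vanish. Assume that $Z$ is not empty.

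\medskip\noindent\textit{Step 1: a product structure near $Z$.} By (\ref{split}), for small $r$ the map $(z,y)\mapsto\exp_z(Jy)$ identifies $\{(z,y)\in O:|y|<5r\}$ equivariantly with a neighborhood $U$ of $Z$. We may assume that $\gk_m=0$ on $U$. Identify $O$ with $\tau^*\n$, and put $\xi_0(z,y)=y$. By (\ref{mom}),
$$\mu(\xi_0)=|y|^2+O(|y|^3),$$
which is positive on $U\setminus Z$ if $r$ is small. Taking a convex combination of $\xi$ and $\xi_0$, we may assume that $\xi=\xi_0$ for $|y|<3r$. We still have $\mu(\xi)>0$ on $U\setminus Z$. So $X$ has no zeros there, and nothing has changed outside $U$.

Choose an invariant metric connection on $O\to Z$ with $\nabla_{\eta_Z}=\CL_\eta$ for all $\eta\in\n$. This is possible because $N$ acts locally freely on $Z$. The connection identifies the tangent bundle of the total space of $O$ with the pullback of (\ref{split}). The summand $\CH\oplus O$ is horizontal, and $JO$ is vertical. The pullback of $(g,J)$ is then an invariant almost Hermitian structure $(g_0,J_0)$ on $U$, which agrees with $(g,J)$ along $Z$.

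Near $Z$, the two structures differ by an invariant automorphism $a$ of $TM$ that is the identity along $Z$. Let $\psi$ be an invariant cutoff function that equals $1$ for $|y|\leq3r$ and $0$ for $|y|\geq4r$. For small $r$, the automorphisms $1+\theta\psi(a-1)$, $0\leq\theta\leq1$, deform $(g,J)$ to a structure that equals $(g_0,J_0)$ for $|y|<3r$. This changes neither the index nor the data outside $U$. We use the new structure from now on. We also identify $L|_U$ with the pullback of $L|_Z$, by radial parallel transport.

For $|y|<3r$, the bundle $E$ is now the pullback of the graded tensor product $E_Z\hat\otimes\Lambda O_\C$. A vector $v\in O$ acts on the second factor by
$$c(v)=\varepsilon(v)-\varepsilon(v)^*,\qquad c(Jv)=i\big(\varepsilon(v)+\varepsilon(v)^*\big).$$
By the choice of connection, the $N$-orbits are horizontal. So $X(z,y)$ is the horizontal lift of $y\in O_z$, and $c(X)=c(y)$.

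\medskip\noindent\textit{Step 2: the model operator.} Regard sections of $E$ over this region as sections over $Z$ of $E_Z\hat\otimes\CF$, where $\CF_z=L^2(O_z,\Lambda O_{z,\C})$. Let $D^h$ be $D_Z$ twisted by $\CF$ with its induced connection. For an orthonormal basis $(f_a)$ of $O_z$, with coordinates $y_a$, put
$$D^v_\lm=\sum_ac(Jf_a)\frac{\partial}{\partial y_a}+i\lm c(y)=i(d_\lm-d_\lm^*),\qquad
d_\lm=\sum_a\varepsilon(f_a)\Big(\frac{\partial}{\partial y_a}+\lm y_a\Big).$$
This operator is odd and commutes with the orthogonal group of $O_z$. Hence it anticommutes with $D^h$. Its square is the harmonic oscillator $d_\lm d_\lm^*+d_\lm^*d_\lm$, whose eigenvalues lie in $\{0,2\lm,4\lm,\dots\}$. The kernel is spanned by the Gaussian $e^{-\lm|y|^2/2}$, in degree zero.

For $|y|<3r$, the operator $D$ has the same principal symbol as
$$D^h+D^v_0+\sum_a c(f_a)\CL_{f_a}.$$
By Lemma \ref{vert}, on sections supported in $|y|\leq2r$ we therefore have
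\begin{equation}\label{model}
D_\lm=D^h+D^v_\lm+S,
\end{equation}
where $S$ is bounded on $\CE_\phi(M,E)$ and independent of $\lm$.

Let $\gamma^0_\lm\in\CF$ be the normalized Gaussian. Let $\gamma_\lm$ be obtained from it by multiplying by a fixed radial cutoff, equal to $1$ near $y=0$ and supported in $|y|\leq r$, and normalizing again. Both are parallel invariant sections of $\CF$. As $\lm\to\infty$,
$$\|\gamma_\lm-\gamma_\lm^0\|\to0,\qquad\|D^v_\lm\gamma_\lm\|\to0.$$
The map $I_\lm u=u\otimes\gamma_\lm$ is an even isometry from $\CE_\phi(Z,E_Z)$ to $\CE_\phi(M,E)$. Its adjoint is integration against $\gamma_\lm$, and both maps preserve smooth sections of compact support. Since $D^hI_\lm=I_\lm D_Z$, (\ref{model}) shows that
\begin{equation}\label{inter}
\|D_\lm I_\lm-I_\lm D_Z\|\leq C .
\end{equation}
Here and below, $C$ denotes constants independent of $\lm\geq1$.

\medskip\noindent\textit{Step 3: a gap on the complement.} Let $u\in\cci(M,E)$ satisfy $I_\lm^*u=0$. Choose smooth invariant functions with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ for $|y|\leq r$ and $\chi_1$ is supported in $|y|\leq2r$. Put $u_j=\chi_ju$. Since $\sum\chi_jd\chi_j=0$,
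$$[D_\lm u]=\sum_j[D_\lm u_j]-\sum_j[c(d\chi_j)u]\geq[D_\lm u_1]+[D_\lm u_2]-C[u].$$
All zeros of $X$ in the support of $\chi_2$ lie outside $U$. So Proposition \ref{gap} gives $[D_\lm u_2]\geq c_0\lm[u_2]$ for large $\lm$.

For $u_1$ we use (\ref{model}) and the anticommutation of $D^h$ and $D^v_\lm$ to get
$$[D_\lm u_1]\geq\tfrac12[D^v_\lm u_1]-C[u_1].$$
Expand $u_1$ in the eigenbundles of $(D_\lm^v)^2$, which are invariant and of finite rank. The expansion is orthogonal for the inner product (\ref{ip}). Hence
$$[D^v_\lm u_1]\geq2\lm\big([u_1]-[u_1^0]\big),$$
where $u_1^0$ is the component of $u_1$ along $\gamma^0_\lm$. Now $I_\lm^*u_1=I_\lm^*u=0$. So the coefficient of $u_1^0$ is the fiberwise pairing of $u_1$ with $\gamma^0_\lm-\gamma_\lm$, and $[u_1^0]\leq\|\gamma_\lm^0-\gamma_\lm\|^2[u_1]$. Altogether, there is $c_2>0$ such that for large $\lm$,
\begin{equation}\label{gap2}
[D_\lm u]\geq c_2\lm[u]\quad\mbox{whenever }I_\lm^*u=0 .
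\end{equation}

\medskip\noindent\textit{Step 4: the index.} Put $P=I_\lm I_\lm^*$. By (\ref{inter}), the operator $(1-P)D_\lm P$ and its adjoint have norm at most $C$. So
$$D'=PD_\lm P+(1-P)D_\lm(1-P)$$
is a bounded odd self-adjoint perturbation of $D_\lm$, hence of $D$. Its index is therefore $\phi_*Q_G(M)$. It commutes with $P$, and so splits into two summands. On the range of $P$ it is unitarily equivalent to $I_\lm^*D_\lm I_\lm$, which is a bounded perturbation of $D_Z$ by (\ref{inter}). On the kernel of $P$, (\ref{gap2}) gives
$$[D'u]\geq(\tfrac12c_2\lm-C)[u],$$
so this summand is invertible for large $\lm$. The index of $D'$ is thus that of $D_Z$, which is $Q_H(M\red N)$. \enp

\subsection{Proof of Theorem \ref{main}}
For part 1, Proposition \ref{good} provides a section $\xi$ that satisfies the hypotheses of Proposition \ref{loc}.

For part 2, let $\xi$ be dual to $\mu$ under any invariant inner product on $\tau^*\n$. The zeros of $X$ outside $Z$ lie in the closed invariant set $\{m:\gk_m\neq0\}$. This set does not meet $Z$, so $\mu(\xi)$ has a positive lower bound on it. The sum in (\ref{w}) is bounded below, because $\ad\xi$ is bounded. Now replace $(\om,L)$ by $(p\om,L^p)$, keeping $J$ and $\xi$. This multiplies the first term of (\ref{w}) by $p$ and leaves the sum unchanged. So Proposition \ref{loc} applies for all large $p$. \enp

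\section{The conjecture of Hochs and Landsman}
\subsection{Statement of theorem}
From now on $G$ is a Lie group, with any number of components, and $N$ is a closed normal subgroup. A Hamiltonian $G$-space is then a prequantized symplectic manifold with a proper cocompact $G$-action.

Consider the case $N=G$. The map $\phi_*:C^*(G)\to\C$ is the trivial representation; for unimodular $G$ it is integration over $G$. The class $Q_H(M\red G)\in\mathbb Z$ is the Riemann--Roch number $\mathrm{RR}(M\red G)$ of a compact symplectic orbifold. The conjecture of \cite{HL} is that $\phi_*Q_G(M)$ equals this number when $G$ is unimodular and $0$ is a regular value.

\begin{theorem}\label{groups}
Let $G$ be a Lie group, $N$ a closed normal subgroup, and $M$ a Hamiltonian $G$-space. Suppose that $0$ is a regular value of $\mu:M\to\n^*$ and lies in its image. Then
$$\phi_*Q_G(M)=Q_{G/N}(M\red N)\quad\mbox{in }K_0(C^*(G/N)).$$
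In particular, for $N=G$ one has $\phi_*Q_G(M)=\mathrm{RR}(M\red G)$.
\end{theorem}

The theorem can be restated as functoriality in the sense of \cite{L2,L3}. Let $G$ and $H$ be Lie groups, and let $M'$ be a symplectic manifold with an action of $G\times H$. Assume that $M'$ has an equivariant prequantization and an invariant compatible almost complex structure, and that $H$ acts properly and cocompactly. The Dirac operator $D_{M'}$ on the Hilbert $C^*(H)$-module of $M'$ commutes with the unitary action of $G$. It therefore defines a class $Q(M')\in KK(C^*(G),C^*(H))$.

\begin{corollary}\label{funct}
Let $M$ be a Hamiltonian $G$-space. Suppose that $0$ is a regular value of the $G$-momentum map on $M\times M'$ and lies in its image. Then
$$Q_G(M)\otimes_{C^*(G)}Q(M')=Q_H\big((M\times M')\red G\big).$$
\end{corollary}

Section \ref{empty} shows what happens when the image of $\mu$ misses $0$.

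\subsection{Cocompactness forces amenability}
Proper actions have compact stabilizers, and this restricts the values of the momentum map; compare \cite{Wei}. Together with cocompactness it gives the following.

\begin{proposition}\label{amen}
Under the hypotheses of Theorem \ref{groups}, the Lie algebra $\n$ is amenable.
\end{proposition}

\pf Let $\gr$ be the radical of $\n$, put $\gs=\n/\gr$, and let $\kappa$ be the Killing form of $\gs$. The set
$$M_\gr=\{m\in M:\mu\mbox{ vanishes on }\gr\mbox{ at }m\}$$
is closed and $G$-invariant. For $m\in M_\gr$ the value of $\mu$ lies in $\gs^*$, so it equals $\kappa(b(m),\cdot)$ for a unique $b(m)\in\gs$. The function $f=\kappa(b,b)$ on $M_\gr$ is continuous and $G$-invariant. By cocompactness it attains its maximum at some point $m$.

Suppose that $\n$ is not amenable. Then $\kappa$ takes positive values. The image of $\mu$ contains a neighborhood of $0$, so $f(m)>0$. We show that $f(m)\leq0$. The set $M_\gr$ may be singular at $m$, so we first pass to a fixed point manifold.

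The radical of $N$ is a closed connected solvable subgroup. The identity component of its intersection with $K_m$ is therefore a torus $T$, with Lie algebra $\gt=\gr\cap\gk_m$. Let $M^T$ be the component through $m$ of the fixed point set of $T$. It is a symplectic submanifold. For $\eta$ in the fixed subspace $\n^T$, the vector field $\eta_M$ is tangent to $M^T$. So (\ref{mom}) gives, for such $\eta$,
\begin{equation}\label{crit}
d\mu(\eta)=0\mbox{ on }T_mM^T\quad\Longleftrightarrow\quad\eta\in\gk_m .
\end{equation}

On $M^T$ the values of $\mu$ are $T$-invariant. For $\eta\in\gt$, the function $\mu(\eta)$ is constant on $M^T$, hence zero. Thus $M_\gr\cap M^T$ is the common zero set in $M^T$ of the functions $\mu(\eta)$, where $\eta$ runs through a basis of a complement of $\gt$ in $\gr^T$. By (\ref{crit}), these functions have independent differentials at $m$.

The torus $T$ acts trivially on $\gs$. By averaging, $b(m)$ has a lift $\tilde b\in\n^T$. Along $M_\gr\cap M^T$ we have $df=2\,d\mu(\tilde b)$ at $m$, and this vanishes since $m$ is a maximum. By Lagrange's rule there is $\eta\in\gr^T$ such that $d\mu(\tilde b-\eta)=0$ on $T_mM^T$. By (\ref{crit}), $\tilde b-\eta\in\gk_m$. As $K_m$ is compact, $\ad(\tilde b-\eta)$ has imaginary eigenvalues on $\n$, and hence on $\gs$. There it acts as $\ad b(m)$. So $f(m)=\tr\big((\ad b(m))^2\big)\leq0$, a contradiction. \enp

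\subsection{Proof of Theorem \ref{groups} and Corollary \ref{funct}}
The theorem follows from Proposition \ref{amen} and part 1 of Theorem \ref{main}.

For the corollary, note that $G\times H$ acts properly and cocompactly on $M\times M'$. Let $\phi:G\times H\to H$ be the projection, and let $E$ and $E'$ be the bundles (\ref{spinor}) of $M$ and $M'$. By (\ref{ip}), the map $u\otimes u'\mapsto u\boxtimes u'$ is a unitary
$$\CE(M,E)\hat\otimes_{C^*(G)}\CE(M',E')\longrightarrow\CE_\phi(M\times M',E\boxtimes E').$$
It identifies $D_M\hat\otimes1+1\hat\otimes D_{M'}$ with the Dirac operator of $M\times M'$. The second summand is well defined, because $D_{M'}$ commutes with $G$, and it anticommutes with the first. The sum therefore satisfies Kucerovsky's conditions \cite{Kuc}, and represents the Kasparov product. Hence
$$Q_G(M)\otimes_{C^*(G)}Q(M')=\phi_*Q_{G\times H}(M\times M'),$$
and Theorem \ref{groups} applies. \enp

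\subsection{Empty quotients}\label{empty}
Suppose that $0$ is not in the image of $\mu$. Then it is a regular value, and functoriality predicts $\phi_*Q_G(M)=0$. By Theorem \ref{main} this is correct when $\n$ is amenable. In general it is false.

\begin{proposition}\label{counter}
Let $G$ be a connected noncompact simple Lie group with finite center, and let $M=G/K$ be a Hermitian symmetric space of complex dimension $n$. Let $L$ be its canonical bundle, and take $N=G$. Then $M$ is a Hamiltonian $G$-space with $M\red G=\emptyset$, but $\phi_*Q_G(M)=(-1)^n$.
\end{proposition}

\pf The invariant K\"ahler metric is Einstein with negative Ricci curvature. So $L$ has curvature $-i\om$ for an invariant K\"ahler form $\om$. The action is proper and transitive. Let $m$ be the base point. The central circle of $K$ acts on $T_mM$ by a nontrivial character $\chi$, and hence on $L_m$ by $\chi^{-n}$. Thus $\mu\neq0$ at $m$, and therefore everywhere.

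By (\ref{ip}), $\phi_*\la u,v\ra=\int_M(u,\bar v)$, where $\bar v$ is the $G$-average of $v$. So $\CE_\phi(M,E)$ is the finite-dimensional space of invariant sections of $E$, that is,
$$\CE_\phi(M,E)=\bigoplus_{j=0}^n\big(\Lambda^j_\C T_mM\otimes L_m\big)^K .$$
The central circle acts on the $j$th tensor product by $\chi^{j-n}$, so only $j=n$ contributes. For $j=n$ the tensor product is the trivial representation of $K$. The space is thus one-dimensional, of parity $n$, and every odd operator on it has index $(-1)^n$. \enp

The simplest case is $SL(2,\R)$ acting on the upper half plane. It reflects the familiar link between the trivial representation and the discrete series of weight two. It shows that amenability cannot be dropped from part 1 of Theorem \ref{main}, and that the high power in \cite{MZ} cannot be avoided for all groups and all actions.

Proposition \ref{amen} also shows how restrictive cocompactness is for groups. We know no action of a group as in Theorem \ref{groups} for which $\n$ lacks a $G$-invariant inner product, and the proof does not need to decide whether one exists. For groupoids such actions do occur, as Example \ref{ex} shows.

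\end{document}
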